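\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathcal S'}
\newcommand{\Pol}{\mathcal P}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Covariant Distributions, Spectral Condition and Supersymmetric
$n$-Point Functions without a Mass Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Lorentz covariant tempered distribution supported in a product
of forward cones is a finite sum of polynomial covariants times invariant
tempered distributions supported in the same product. This holds for any number
of momenta in any dimension $d\ge3$, and no mass gap is needed. As an
application we obtain the complete form of the supersymmetric Wightman functions
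for any spin and any number of supercharges.
\end{abstract}

\section{Introduction}

Computations in quantum field theory, and in superspace especially, usually
start by writing a correlation function as a list of covariant structures
multiplied by scalar form factors. For functions of generic momenta this is
linear algebra. Wightman functions, however, are distributions. They may be
concentrated where the structures become dependent, and their form factors
should again be Lorentz invariant, tempered and of positive energy.

In \cite{C} Constantinescu developed the superdistribution framework for the
scalar $N=1$ superfield in four dimensions, with attention to the massive case.
Extending his two-point result \cite{C2}, he showed that an invariant $n$-point
function is an explicit exponential operator applied to a superdistribution $E$
of the difference variables. He then stated, without proof, that $E$ is a finite
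sum of products of $\theta_i\theta_j$, $\bar\theta_i\bar\theta_j$ and
$\theta_i\sigma^l\bar\theta_j\partial_l$ applied to invariant distributions. His
PCT argument starts from this form.

Behind that statement lies a classical problem on covariant distributions. For
one vector variable the decomposition into polynomial covariants is known
\cite{OT}, also for more singular functionals \cite{So}. Hepp \cite{He} treated
holomorphic covariant functions. For compact groups the decomposition of
distributions is due to Oksak \cite{O} and, in full generality, to Saidi
\cite{Sa}. A mass gap allows one to pass to the rest frame, where the group is
compact (see \cite{Z1}). Without a gap, the closest result known to us is that
of Zinoviev \cite{Z2}. He writes a covariant distribution on a product of
forward cones as powers of wave operators applied to a covariant function. The
powers depend on the distribution, and for several momenta no reduction to
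invariant coefficients is obtained.

In this paper we prove the decomposition for any number of momenta, with a fixed
finite list of covariants and with coefficients that keep the spectral condition
(Theorem 1). From it we obtain the general form of the supersymmetric $n$-point
functions for all $d\ge3$, all $N$ and all spins, massless theories included
(Theorem 2). In four dimensions we give the generators explicitly. The list in
\cite{C} turns out to be incomplete from three points on. For $N=1$ the
three-point function needs exactly 70 invariant distributions.

The difficulty sits at the lightlike collinear configurations, where there is no
rest frame. We borrow two tools. One is smoothing by Riesz distributions, used
for Wightman functions in \cite{BEG,Z2}. The other is the cohomological view of
covariant extension, familiar from renormalization \cite{Pr}. The new point is
to enlarge the singular set to the set of \emph{all} collinear forward momenta.
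On this larger set every cohomological obstruction vanishes, and the problem
reduces to that of a single momentum.

\section{Covariant distributions and superdistributions}

Let $V=\R^d$, $d\ge3$, have signature $(-,+,\dots,+)$. Let $G=SO_0(1,d-1)$, and
let $K=SO(d-1)$ be the stabilizer of the unit time vector $e_0$. We write $C$
for the closed forward cone, $\Gamma=C^n\subset V^n$, and
$m=m(P)=\sqrt{-P\cdot P}$ for $P\in C$. Norms $|\cdot|$ are Euclidean. For a
closed set $Y$, $\Sp_Y$ is the space of tempered distributions supported in $Y$.

The letter $F$ denotes a finite dimensional complex representation $\rho$ of
$G$. It is completely reducible, it extends to $SO(d,\C)$, and its irreducible
summands occur in tensor powers of $V_\C$. An $F$-valued function or
distribution is \emph{covariant} if it is fixed by
$(gT)(p)=\rho(g)T(g^{-1}p)$. Let $\Pol$ be the ring of complex polynomials on
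$V^n$. By Hilbert's theorem the polynomial covariants $(\Pol\otimes F)^G$ form a
finitely generated $\Pol^G$-module.

\begin{theorem}
Let $n\ge1$ and let $Q_1,\dots,Q_r$ generate $(\Pol\otimes F)^G$ over $\Pol^G$.
Every covariant $T\in\Sp_\Gamma\otimes F$ has the form
\begin{equation}
T=\sum_{a=1}^r Q_a(p)\,T_a ,\qquad T_a\in\Sp_\Gamma\ \text{ Lorentz invariant}.
\end{equation}
\end{theorem}

For superspace, let $\Sigma$ be any finite dimensional spinorial representation
of the spin cover $\tilde G$ of $G$, and let
$\gamma:\Sigma\times\Sigma\to V_\C$ be symmetric, bilinear and equivariant. With
odd coordinates $\theta^\alpha$ on $\Sigma$, the supercharges are
\begin{equation}
\mathsf Q_\alpha=\frac{\partial}{\partial\theta^\alpha}
+\gamma^\mu_{\alpha\beta}\theta^\beta\partial_\mu .
\end{equation}
In four dimensions $\theta$ comprises the $N$ Weyl spinors and their conjugates.
As in \cite{C}, a superdistribution is a polynomial in the odd variables with
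tempered distributions as coefficients. For points $(x_j,\theta_j)$,
$0\le j\le n$, put
\begin{equation}
\xi_j=x_{j-1}-x_j,\qquad \zeta_j=\theta_{j-1}-\theta_j,\qquad
\theta=\frac1{n+1}\sum_{j=0}^n\theta_j,\qquad
\partial_j=\frac{\partial}{\partial\xi_j}.
\end{equation}
A translation invariant distribution $w(\xi)=\int e^{ip\cdot\xi}\tilde w(p)\,dp$
satisfies the \emph{spectral condition} if $\tilde w\in\Sp_\Gamma$.

Let $\tilde F$ be a finite dimensional representation of $\tilde G$, carrying
the spin indices of the superfields. We call an $\tilde F$-valued
superdistribution $W$ \emph{admissible} if it is translation invariant,
$\tilde G$-covariant, annihilated by $\sum_j\mathsf Q^{(j)}_\alpha$, and its
coefficients satisfy the spectral condition. The $(n+1)$-point functions of a
Wightman theory \cite{SW} with supersymmetric vacuum are admissible.

\begin{theorem}
Let $I_1(\zeta,p),\dots,I_r(\zeta,p)$ generate the $\Pol^G$-module of
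$\tilde F$-valued covariant polynomials in $\zeta_1,\dots,\zeta_n$ and
$p_1,\dots,p_n$. Then $W$ is admissible if and only if
\begin{equation}\label{form}
W=\exp\Big(-\sum_{j=1}^n\gamma^\mu_{\alpha\beta}\theta^\alpha\zeta_j^\beta
\partial_{j\mu}\Big)\sum_{a=1}^r I_a(\zeta,-i\partial)\,w_a(\xi_1,\dots,\xi_n),
\end{equation}
where the $w_a$ are scalar Lorentz invariant tempered distributions that satisfy
the spectral condition.
\end{theorem}

Sections 3--7 prove Theorem 1, and Section 8 deduces Theorem 2.

\section{Polynomials, supports and division}

For an invariant closed set $Y\subset V^n$, let $\M_Y$ be the span of the
products $qh$ with $q\in\Pol$ and $h\in\Sp_Y$ invariant.

\begin{lemma}
(a) Suppose the span $U$ of $p_1,\dots,p_n$ contains a timelike vector. Then the
stabilizer of $p$ is $G_p=SO(U^\perp)$, and the values at $p$ of the polynomial
covariants fill $F^{G_p}$.

(b) $\M_{\{0\}}$ contains every distribution supported at the origin.

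(c) If $T$ is covariant and its components lie in $\M_\Gamma$, then $T$ has the
form (2.1).
\end{lemma}

\begin{proof}
(a) The space $U^\perp$ is Euclidean, which gives $G_p$. We may take for $F$ a
tensor power of $V_\C$. By the first fundamental theorem \cite{We}, the tensors
fixed by $SO(U^\perp)$ are built from vectors of $U$ and from the metric and the
volume element of $U^\perp$. The metric of $U^\perp$ differs from that of $V$ by
an element of $U\otimes U$. The volume element is a multiple of the Hodge dual
of a wedge product of some $p_j$. So all these tensors are values of covariants.

(b) The distributions at $0$ form the graded dual of $\Pol$, and $\M_{\{0\}}$ is
a graded subspace. Its annihilator $J\subset\Pol$ is a $G$-stable ideal. By
complete reducibility, invariant distributions at $0$ separate invariant
polynomials, so $J^G=0$. Suppose $J\neq0$. It is stable under the compact form
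$SO(d)$, which preserves $V_E=i\R\times\R^{d-1}$. Let $f_i$ be an orthonormal
basis of an irreducible submodule of $J$. Then $\sum f_i\bar f_i$, with
conjugation relative to $V_E^n$, is a nonzero element of $J^G$. This
contradiction shows $J=0$.

(c) Write $T=\sum q_ih_i$ with $q_i\in\Pol\otimes F$ and $h_i$ invariant. The
map $(q_i)\mapsto\sum q_ih_i$ is equivariant and its source is completely
reducible. Hence each $q_i$ can be replaced by its covariant part. Now expand
these in the $Q_a$.
\end{proof}

\begin{lemma}
(a) Let $Y$ be a closed semialgebraic subset of a Euclidean space and
$u\in\Sp_Y$. For some $c$ and $\nu$,
\begin{equation}\label{sup}
|\langle u,\varphi\rangle|\le c\sup_{x\in Y,\ |\alpha|\le\nu}
(1+|x|)^\nu|\partial^\alpha\varphi(x)| .
\end{equation}
Hence $u$ is a finite sum of derivatives of tempered measures on $Y$.

(b) $\Delta\,\Sp_\Gamma=\Sp_\Gamma$ for every nonzero polynomial $\Delta$.
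\end{lemma}

\begin{proof}
By stereographic projection, $u$ extends to a distribution on the sphere,
supported in the compact semialgebraic set $\bar Y=Y\cup\{\infty\}$.

(a) Two points at distance $\delta$ in a component of $\bar Y$ are joined in
$\bar Y$ by a curve of length $O(\delta^\epsilon)$, for a fixed $\epsilon>0$
\cite[\S6]{BM1}. A distribution supported in such a set is bounded by the
suprema on that set of finitely many derivatives \cite[\S2.3]{Ho}. This is
\eqref{sup}, and the Hahn--Banach theorem gives the measures.

(b) By the uniformization theorem \cite[Theorem 0.1]{BM1}, $\bar\Gamma$ is the
image of a compact real analytic manifold $X$ of dimension $nd$ under an
analytic map $\pi$. Since $\bar\Gamma$ is the closure of its interior, we may
discard the components of $X$ on which $\pi$ is nowhere a submersion. For a
proper, generically submersive analytic map, the pull-backs of smooth functions
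form a closed subspace of $C^\infty(X)$ (Glaeser's theorem \cite{Gl,BM2}). A
function in the kernel of $\pi^*$ is flat on $\bar\Gamma$, so $u$ annihilates
it. By the open mapping and Hahn--Banach theorems, $u=\pi_*u_1$ for a
distribution $u_1$ on $X$.

Put $v=(1+|p|^2)^{-\deg\Delta}$. Both $v$ and $v\Delta$ are analytic on the
sphere, and $\pi^*(v\Delta)$ vanishes identically on no component of $X$.
Distributions can be divided by such a function \cite{Lo}, so
$u_1=\pi^*(v\Delta)u_2$. Then $u=\Delta\cdot v\,\pi_*u_2$, and $v\,\pi_*u_2$
restricts to an element of $\Sp_\Gamma$.
\end{proof}

\section{Lorentz cohomology of the forward cone}

Let $\mathfrak p$ be the span of the boost generators. For an invariant closed
set $Y$, consider the complex
$\mathrm{Hom}_K(\bigwedge^i\mathfrak p,\Sp_Y\otimes F)$ with differential
\begin{equation}
(du)(X_0,\dots,X_i)=\sum_a(-1)^aX_a\,u(X_0,\dots,\hat X_a,\dots,X_i).
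\end{equation}
Its cohomology $H^i(Y,F)$ is the relative Lie algebra cohomology \cite{BW}, and
$H^0$ consists of the covariant distributions. The complex is the same as that
of invariant $\Sp_Y\otimes F$-valued differential forms on the hyperboloid
$\mathbb H=Ge_0$. Averaging over $K$ shows that a short exact sequence of
continuous equivariant maps gives a long exact sequence in cohomology. We call
$Y$ \emph{acyclic} if $H^i(Y,F)=0$ for all $i\ge1$ and all $F$.

Let $B=[0,1]^l$, $l\ge0$, be a cube of parameters $\tau$ on which $G$ acts
trivially. Put $\square=\partial_0^2-\partial_1^2-\dots-\partial_{d-1}^2$. For
large $q$ the Riesz function $R_q$, equal to $c_qm^{2q-d}$ on $C$ and to zero
elsewhere, satisfies $\square^qR_q=\delta$ \cite{Ri}. Its smoothness grows with
$q$.

Let $u(P,\tau)\in\Sp_{C\times B}$. The convolution $f=R_q*u$ in $P$ commutes
with $G$, and $u=\square^qf$. Fix $L$. The distribution $u$ has finite order,
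and $C\cap(P-C)$ has diameter $O(|P|)$. So for all large $q$, $f$ is a $C^L$
function of $P$ with polynomially bounded derivatives. Its values lie in a
Sobolev space of distributions in $\tau$ and are supported in $B$. It vanishes
outside $C$, and $\mathrm{dist}(P,\partial C)\le m$. Taylor's formula therefore
gives
\begin{equation}\label{smooth}
\|\partial^\alpha f(P)\|\le c\,m^{L-|\alpha|}(1+|P|)^c,\qquad
P\in C,\ |\alpha|\le L .
\end{equation}

\begin{lemma}
$C\times B$ is acyclic.
\end{lemma}

\begin{proof}
Let $u$ be a cocycle of degree $i\ge1$. Then $f=R_q*u$ is a cocycle whose
finitely many components satisfy \eqref{smooth}. For $P$ in the interior of $C$,
define an $i$-form on $\mathbb H$ by
\[
\omega_P(ge_0)(gX_1e_0,\dots,gX_ie_0)=\rho(g)f(X_1,\dots,X_i)(g^{-1}P).
\]
It is closed. Let $\eta_P$ be its primitive given by the Poincar\'e lemma for
the geodesic contraction of $\mathbb H$ to the point $e'=P/m$,
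\[
h_t(e)=\frac{\sinh((1-t)s)\,e'+\sinh(ts)\,e}{\sinh s},\qquad
\cosh s=-e\cdot e' .
\]
The construction commutes with the action of $G$ on the pair $(e,P)$. Hence
$b(P)=\eta_P(e_0)$ is a $K$-equivariant cochain with $db=f$ in the interior of
$C$.

Now $b(P)$ is an integral over $0\le t\le1$ of values
$\rho(g_t)f(\cdots)(g_t^{-1}P)$, where $g_t$ is the boost from $e_0$ to
$h_t(e_0)$, with coefficients formed from derivatives of $h_t$. These
coefficients, $g_t$, $\rho(g_t)$ and their first $P$-derivatives are bounded by
a fixed power of $(1+|P|)/m$. The point $g_t^{-1}P$ has mass $m$ and energy at
most $P^0$. Thus
\[
\|\partial^\alpha b(P)\|\le c\,m^{L-\kappa}(1+|P|)^c,\qquad|\alpha|\le1,
\]
where $\kappa$ depends only on $d$ and $F$. Choose $L>\kappa+1$. Extended by
zero, $b$ is then $C^1$ and tempered, and $db=f$ on all of $V$. Therefore
$u=d(\square^qb)$.
\end{proof}

\section{One momentum}

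For $l=0$ the next lemma is a form of the known two-point decomposition. We need
it with parameters and with control of the support, so we give a proof.

\begin{lemma}
Each component of a covariant $u\in\Sp_{C\times B}\otimes F$ is a finite sum of
products $q(P)h$, with $q$ a polynomial and $h\in\Sp_{C\times B}$ invariant.
\end{lemma}

\begin{proof}
Let $\M$ be the span of these products. We first show that $\M$ is stable under
$\partial_\mu=\partial/\partial P^\mu$.

Let $h$ be invariant and write $h=\square^qf$ with $L\ge4$ and
$a=2q-d+2\ge4$. On $C$ the invariant function $f$ depends only on $m$. Put
\[
k(m)=m^a\int_1^m t^{-a-1}f(t)\,dt .
\]
Then $mk'-ak=f$, the function $k$ grows polynomially, and $k$ and $mk'$ are
$O(m^3)$ as $m\to0$. So $k(m(P))$, extended by zero, is $C^1$ on $V$. With
$\mathcal E=P^\mu\partial_\mu$ we have
$(\mathcal E+d-2)\square^q=\square^q(\mathcal E-a)$. Thus $g=\square^qk$ is an
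invariant element of $\Sp_{C\times B}$ with $(\mathcal E+d-2)g=h$.

Invariance means $P_\mu\partial_\nu g=P_\nu\partial_\mu g$. Applying
$\partial^\nu$ gives $\partial_\mu g-P_\mu\square g=(\mathcal E+d)\partial_\mu g$,
that is,
\begin{equation}
\partial_\mu h=\partial_\mu(\mathcal E+d-2)g=-P_\mu\,\square g .
\end{equation}
By the Leibniz rule, $\M$ is stable under derivatives.

Now write $u=\square^qf$ with $f$ covariant. By Lemma 1(a) there are homogeneous
covariants $A_b(P)$, of degrees $k_b$, whose values at $e_0$ form a basis of
$F^K$. Then $f(me_0)=\sum A_b(e_0)f_b(m)$, and by covariance
\[
f(P)=\sum_b A_b(P)\,m^{-k_b}f_b(m).
\]
For $L>\max k_b$, \eqref{smooth} shows that the coefficients, extended by zero,
are continuous invariant functions of polynomial growth. So the components of
$f$, and with them those of $u$, lie in $\M$.
\end{proof}

\section{Collinear momenta}

From now on $P=p_1+\dots+p_n$. The collinear forward configurations form the
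closed set
\begin{equation}
Z=\Big\{(t_1P,\dots,t_nP):\ P\in C,\ t_j\ge0,\ \sum t_j=1\Big\}\subset\Gamma .
\end{equation}

\begin{lemma}
The set $Z$ is acyclic, and the components of every covariant
$T\in\Sp_Z\otimes F$ lie in $\M_Z$.
\end{lemma}

\begin{proof}
Use the coordinates $s_j=p_1+\dots+p_j$. In them $Z$ is given by $s_n=P\in C$
and $s_j\in[0,1]s_{j+1}$ for $j<n$. For $0\le k\le n-1$ let
\[
Z_k=\{(s,\tau)\in Z\times[0,1]^k:\ s_j=\tau_js_{j+1}\text{ for }j\le k\}.
\]
These sets are closed, invariant and semialgebraic, and $Z_0=Z$. Forgetting
$\tau_k$ maps $Z_k$ onto $Z_{k-1}$, and each fibre is a point or all of $[0,1]$.
We claim that the equivariant sequence
\begin{equation}\label{seq}
0\longrightarrow\Sp_{Z_k}\xrightarrow{\ \partial/\partial\tau_k\ }\Sp_{Z_k}
\xrightarrow{\ \int d\tau_k\ }\Sp_{Z_{k-1}}\longrightarrow0
\end{equation}
is exact.

The first map is injective because supports are bounded in $\tau_k$, and the
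composition is clearly zero. For surjectivity, use Lemma 2(a) and lift each
measure by the Borel section that picks the least $\tau_k$ in the fibre. The
derivatives commute with $\int d\tau_k$.

For exactness in the middle, let $\int u\,d\tau_k=0$, and let $v$ be the
primitive of $u$ in $\tau_k$ that vanishes for $\tau_k<0$. It is tempered and
also vanishes for $\tau_k>1$. Take a point outside $Z_k$. The fibres are
intervals, so one of the two closed $\tau_k$-half-lines starting at this point
misses $Z_k$. The same holds for nearby parallel half-lines, because $Z_k$ is
closed and bounded in $\tau_k$. Along them $v$ is constant, hence zero. So
$v\in\Sp_{Z_k}$, and the claim follows.

Next put $y_j=s_j-\tau_j\cdots\tau_{n-1}P$ for $j<n$. The change to the
variables $(P,\tau,y)$ is equivariant and polynomial, with polynomial inverse.
It turns $Z_{n-1}$ into $C\times B\times\{0\}$, where $B=[0,1]^{n-1}$. Hence
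\begin{equation}\label{jets}
\Sp_{Z_{n-1}}=\bigoplus_{i\ge0}\Sp_{C\times B}\otimes\mathcal D_i ,
\end{equation}
where $\mathcal D_i$ is the finite dimensional representation spanned by the
derivatives of $\delta(y)$ of order $i$. By Lemma 3, $Z_{n-1}$ is acyclic. The
long exact sequences of \eqref{seq} now show, by descending induction, that
every $Z_k$ is acyclic. They also show that each map
$H^0(Z_k,F)\to H^0(Z_{k-1},F)$ is onto.

Consequently $T=\int\hat T\,d\tau$ for a covariant $\hat T$ supported in
$Z_{n-1}$. Apply Lemma 4 to \eqref{jets}, with the representations
$\mathcal D_i\otimes F$. The components of $\hat T$ are sums of terms
$q(P)h(P,\tau)\partial^\alpha\delta(y)$ with $h$ invariant. By Lemma 1(b) they
are sums of terms $q'(P,y)h'$, with $h'\in\Sp_{Z_{n-1}}$ invariant. Substituting
for $y$ gives $q'=\sum_\beta\tau^\beta q_\beta(p)$, and so
\[
\int q'h'\,d\tau=\sum_\beta q_\beta(p)\int\tau^\beta h'\,d\tau\in\M_Z .\qedhere
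\]
\end{proof}

\section{The decomposition for general momenta}

Let $\Omega\subset V^n$ be the open set where $P$ lies in the interior of $C$,
and let $\mathcal N=\Gamma\setminus\Omega$. A sum of forward vectors is
lightlike or zero only if they are collinear, so $\mathcal N\subset Z$. Moreover
\begin{equation}\label{dist}
\mathrm{dist}(p,\mathcal N)\le c\,m(P),\qquad p\in\Gamma .
\end{equation}
To see this, rotate $\vec P$ onto the positive first axis and put
$p_j^\pm=p_j^0\pm p_j^1\ge0$. Then $p_j^-\le P^-\le m$ and
$|p_j^\perp|^2\le p_j^+p_j^-\le m^2$. Setting $p_j^-$ and $p_j^\perp$ to zero
gives a point of $\mathcal N$.

On $\Omega$ we can average over $G$. Choose $\chi_0\in C_c^\infty(\mathbb H)$
with $\int_G\chi_0(g^{-1}e_0)\,dg=1$, and put $\chi(p)=\chi_0(P/m)$. For an
$F$-valued distribution $S$ on $\Omega$ define $S^\natural=\int_Gg(\chi S)\,dg$,
that is,
\begin{equation}
\langle S^\natural,\varphi\rangle=\langle S,\chi\varphi^\natural\rangle,\qquad
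\varphi^\natural(p)=\int_G\rho(g)^t\varphi(gp)\,dg .
\end{equation}
For $\varphi\in C_c^\infty(\Omega)\otimes F^*$, the function
$\chi\varphi^\natural$ again has compact support in $\Omega$. The distribution
$S^\natural$ is covariant, and it equals $S$ if $S$ is covariant. The operation
is weakly continuous, commutes with invariant polynomials, and preserves both
smoothness and support in $\Gamma$. In particular, every covariant distribution
on $\Omega$ is a weak limit of smooth covariant functions.

\begin{lemma}
For $S\in\Sp_\Gamma\otimes F$ there is a covariant $T'\in\Sp_\Gamma\otimes F$
that agrees with $S^\natural$ on $\Omega\setminus Z$.
\end{lemma}

\begin{proof}
Extended by zero outside $\Gamma$, $S^\natural$ is a covariant distribution on
$V^n\setminus\mathcal N$. Let $\varphi$ be a test function on this open set. Its
support meets $\Gamma$ in a compact subset of $\Omega$, so \eqref{sup} gives
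\begin{equation}\label{est}
|\langle S^\natural,\varphi\rangle|\le c\sup_{p\in\Gamma\cap\Omega,\
|\alpha|\le\nu}(1+|p|)^\nu|\partial^\alpha(\chi\varphi^\natural)(p)| .
\end{equation}
On $\Gamma\cap\mathrm{supp}\,\chi$ we have $|p|\le cm$,
$|\partial^\alpha\chi|\le cm^{-|\alpha|}$ and $m\|g\|\le c|gp|$, where
$\|g\|\ge1$ is the operator norm. Since $\varphi$ is flat on $\mathcal N$,
\eqref{dist} and Taylor's formula give, for every $L$ and $|\alpha|\le\nu$,
\[
|(\partial^\alpha\varphi)(gp)|\le\|\varphi\|_L\,m^L(1+m\|g\|)^{-2L}
\le\|\varphi\|_L\,\min(m,m^{-1})^{L/2}\,\|g\|^{-L/2},
\]
with a Schwartz seminorm $\|\cdot\|_L$. The matrices $\rho(g)$ grow like a power
of $\|g\|$, and large negative powers of $\|g\|$ are integrable over $G$. For
large $L$ the right side of \eqref{est} is therefore at most $c\|\varphi\|_L$.

By the Hahn--Banach theorem, $S^\natural$ has a tempered extension $T''$. It is
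supported in $\Gamma$, and we make it $K$-invariant by averaging. For
$X\in\mathfrak p$, the distribution $XT''$ is supported in $\mathcal N\subset Z$.
So $X\mapsto XT''$ is a one-cocycle with values in $\Sp_Z\otimes F$. By Lemma 5
it equals $du$ for a $K$-invariant $u\in\Sp_Z\otimes F$. Take $T'=T''-u$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\Omega_0\subset\Omega$ be the dense open set where the $p_j$ span a space
of the largest dimension, $\min(n,d)$. On $\Omega_0$ the stabilizers are compact
and conjugate. So $k=\dim F^{G_p}$ is constant there, and $F^{G_p}$ is dual to
$(F^*)^{G_p}$.

By Lemma 1(a) there are polynomial covariants $A_1,\dots,A_k$ with values in
$F$, and $A'_1,\dots,A'_k$ with values in $F^*$, which give dual bases of these
spaces at one point of $\Omega_0$. The matrix
$\mathsf M_{ba}=\langle A'_b,A_a\rangle$ has invariant entries, and
$\Delta=\det\mathsf M$ is not the zero polynomial. Put
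$A''_a=\sum_b(\mathrm{adj}\,\mathsf M)_{ab}A'_b$. (If $k=0$, take $\Delta=1$ and
empty sums.)

A smooth covariant function $f$ on $\Omega$ satisfies $f(p)\in F^{G_p}$. At the
points of $\Omega_0$ where $\Delta\ne0$, Cramer's rule gives
\begin{equation}\label{cramer}
\Delta f=\sum_{a=1}^kA_a\,\langle A''_a,f\rangle .
\end{equation}
By continuity this holds on $\Omega$. By passing to limits it holds for every
covariant distribution $f$ on $\Omega$.

Now let $T\in\Sp_\Gamma\otimes F$ be covariant. By Lemma 2(b), $T=\Delta S$ with
$S\in\Sp_\Gamma\otimes F$. On $\Omega$ we have $\Delta S^\natural=T^\natural=T$.
With $T'$ from Lemma 6, put
\[
T_0=T-\sum_{a=1}^kA_a\,\langle A''_a,T'\rangle .
\]
The distributions $\langle A''_a,T'\rangle$ are invariant and belong to
$\Sp_\Gamma$. By \eqref{cramer}, $T_0$ vanishes on $\Omega\setminus Z$. It is
thus covariant and supported in $Z$, and by Lemma 5 its components lie in
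$\M_Z\subset\M_\Gamma$. So the components of $T$ lie in $\M_\Gamma$, and Lemma
1(c) completes the proof.
\end{proof}

\section{Supersymmetric invariance and the $n$-point functions}

\begin{proof}[Proof of Theorem 2]
The first step is the one taken in \cite{C} for $N=1$, $d=4$. On translation
invariant superdistributions, in the variables (2.3),
\begin{equation}
\sum_{j=0}^n\mathsf Q^{(j)}_\alpha
=\frac{\partial}{\partial\theta^\alpha}
+\sum_{j=1}^n\gamma^\mu_{\alpha\beta}\zeta_j^\beta\partial_{j\mu}
=e^{-D}\frac{\partial}{\partial\theta^\alpha}e^{D},\qquad
D=\sum_{j=1}^n\gamma^\mu_{\alpha\beta}\theta^\alpha\zeta_j^\beta\partial_{j\mu}.
\end{equation}
The operator $D$ is even, nilpotent and Lorentz invariant, and it has constant
coefficients in $\xi$. Hence $W$ is admissible exactly when $E=e^DW$ is
independent of $\theta$, is covariant, and satisfies the spectral condition.

The Fourier transform $\tilde E$ takes values in the tensor product of
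$\tilde F$ with the Grassmann algebra of the $\zeta_j$. The kernel of
$\tilde G\to G$ acts trivially on momenta. By covariance, $\tilde E$ therefore
takes values in the subspace $F$ fixed by this kernel, which is a representation
of $G$. The $I_a$ generate $(\Pol\otimes F)^G$, so Theorem 1 gives
$\tilde E=\sum I_a\tilde w_a$ with invariant $\tilde w_a\in\Sp_\Gamma$. This is
\eqref{form}. Conversely, every such sum has the three properties required of
$E$.
\end{proof}

\section{Four dimensions and some further remarks}

We make Theorem 2 explicit for scalar superfields in $d=4$, in the spinor
notation of \cite{WB}. Write $\zeta_A,\bar\zeta_A$ for the Weyl components,
where $A$ combines a difference index with one of the $N$ supersymmetry indices.

\medskip\noindent
i) \emph{Generators.} The $I_a$ can be taken to be $1$ and the finitely many
nonzero products of
\begin{gather}
\zeta_A\zeta_B,\qquad\bar\zeta_A\bar\zeta_B,\qquad
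\zeta_A\sigma^l\bar\zeta_B\,p_{jl},\label{old}\\
\zeta_A\sigma^{lm}\zeta_B\,p_{jl}p_{km},\qquad
\bar\zeta_A\bar\sigma^{lm}\bar\zeta_B\,p_{jl}p_{km},\qquad
\epsilon^{lmrs}\zeta_A\sigma_l\bar\zeta_B\,p_{jm}p_{kr}p_{hs}.\label{new}
\end{gather}
Indeed, by the first fundamental theorem for $SL(2,\C)\times SL(2,\C)$, the
invariants are spanned by complete contractions of spinor indices. Such a
contraction is a product of closed chains of momenta, which lie in $\Pol^G$, and
of open chains with a spinor at each end. Modulo factors from $\Pol^G$, the
Clifford relations reduce the open chains to antisymmetric ones of length at
most four. Length four is an element of $\Pol^G$ times length zero. Lengths zero
to three give \eqref{old} and \eqref{new}.

\medskip\noindent
ii) \emph{The terms \eqref{new} cannot be omitted.} The list of \cite{C} is
\eqref{old}. Let $N=1$, $n=2$, and let $1_\Gamma$ be the indicator function of
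$\Gamma$. Then
\[
\tilde E=\zeta_1\sigma^{lm}\zeta_2\,p_{1l}p_{2m}\,1_\Gamma
\]
defines a nonzero admissible three-point function. It is symmetric in the two
spinor indices. The only products of \eqref{old} of the same degree in
$\zeta,\bar\zeta$ are the $\zeta_A\zeta_B$, which are antisymmetric in them.
For $n=3$, the last expression in \eqref{new}, multiplied by $1_\Gamma$, is
missed in the same way. On $\Omega_0$ the vector
$\epsilon^{lmrs}p_{1m}p_{2r}p_{3s}$ is not in the span of $p_1,p_2,p_3$.

\medskip\noindent
iii) \emph{The exact number of invariant distributions.} The smallest $r$ for
which some list $I_1,\dots,I_r$ represents all admissible functions in the form
\eqref{form} is
\begin{equation}\label{count}
r=\binom{4N}{2N}-\binom{4N}{2N+2}\quad\text{for two points},\qquad
r=\binom{8N}{4N}\quad\text{for three points}.
\end{equation}

To prove this, note that for $n=1,2$ the ring $\Pol^G$ is generated by the one,
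respectively three, products $p_i\cdot p_j$. Their common complex zeros have
codimension one, respectively three. They thus form a regular sequence, and
$\Pol$ is free over $\Pol^G$. The module of covariants is a graded direct
summand of $\Pol\otimes F$, so it is free too. By \eqref{cramer} its rank is
$k=\dim F^{G_p}$, $p\in\Omega_0$. Hence $k$ structures suffice by Theorem 2.

If $r<k$, linear algebra over the rational functions gives an $F^*$-valued
polynomial that annihilates $I_1,\dots,I_r$ but not some $A_a$. Then
$A_a1_\Gamma$ is not represented. So the minimum is $k$.

It remains to compute $k$. For $n=1$ the stabilizer is the rotation group, and
the odd variables form $2N$ doublets. The number of singlets in their Grassmann
algebra is the multiplicity of the weight $0$ minus that of the weight $1$,
which is the first number in \eqref{count}. For $n=2$ the stabilizer is $SO(2)$,
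and there are $4N$ odd variables of each weight $\pm\frac12$. This gives
$\sum_j\binom{4N}{j}^2=\binom{8N}{4N}$.

For $N=1$ we recover the five distributions of the two-point function in
\cite{C}, and we find 70 for the three-point function.

\medskip\noindent
iv) \emph{Scope.} Neither positivity nor locality was used, so the theorems also
apply in theories with indefinite metric whenever covariance, temperedness and
the spectral condition hold. The $w_a$ are in general not unique. For instance,
$\delta(p)$ can be added to $\tilde w_a$ whenever $I_a$ vanishes at $p=0$. We do
not claim that the individual $w_a$ inherit locality or positivity from $W$.

\begin{thebibliography}{99}
\bibitem{BEG} J. Bros, H. Epstein, V. Glaser, On the connection between
analyticity and Lorentz covariance of Wightman functions, Commun. Math. Phys. 6
(1967) 77.
\bibitem{BM1} E. Bierstone, P. Milman, Semianalytic and subanalytic sets, Publ.
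Math. IH\'ES 67 (1988) 5.
\bibitem{BM2} E. Bierstone, P. Milman, Composite differentiable functions, Ann.
of Math. 116 (1982) 541.
\bibitem{BW} A. Borel, N. Wallach, Continuous Cohomology, Discrete Subgroups,
and Representations of Reductive Groups, 2nd ed., AMS, 2000.
\bibitem{C} F. Constantinescu, Supersymmetric distributions, Hilbert spaces of
supersymmetric functions and quantum fields, hep-th/0601226.
\bibitem{C2} F. Constantinescu, Supersymmetric K\"allen-Lehmann representation,
hep-th/0306019.
\bibitem{Gl} G. Glaeser, Fonctions compos\'ees diff\'erentiables, Ann. of Math.
77 (1963) 193.
\bibitem{He} K. Hepp, Lorentz-kovariante analytische Funktionen, Helv. Phys.
Acta 36 (1963) 355.
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential
Operators I, Springer, 1983.
\bibitem{Lo} S. \L ojasiewicz, Sur le probl\`eme de la division, Studia Math. 18
(1959) 87.
\bibitem{O} A. I. Oksak, On invariant and covariant Schwartz distributions in
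the case of a compact linear group, Commun. Math. Phys. 46 (1976) 269.
\bibitem{OT} A. I. Oksak, I. T. Todorov, On the covariant structure of the
two-point function, Commun. Math. Phys. 14 (1969) 271.
\bibitem{Pr} D. Prange, Lorentz covariance in Epstein-Glaser renormalization,
hep-th/9904136.
\bibitem{Ri} M. Riesz, L'int\'egrale de Riemann-Liouville et le probl\`eme de
Cauchy, Acta Math. 81 (1949) 1.
\bibitem{Sa} A. Saidi, On covariant functions and distributions under the action
of a compact group, arXiv:0902.1383.
\bibitem{So} M. A. Soloviev, Lorentz-covariant ultradistributions,
hyperfunctions, and analytic functionals, math-ph/0112052.
\bibitem{SW} R. F. Streater, A. S. Wightman, PCT, Spin and Statistics, and All
That, Benjamin, 1964.
\bibitem{WB} J. Wess, J. Bagger, Supersymmetry and Supergravity, 2nd ed.,
Princeton University Press, 1992.
\bibitem{We} H. Weyl, The Classical Groups, Princeton University Press, 1946.
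\bibitem{Z1} Yu. M. Zinoviev, On Lorentz invariant distributions, Commun. Math.
Phys. 47 (1976) 33.
\bibitem{Z2} Yu. M. Zinoviev, Lorentz covariant distributions with the spectral
conditions, hep-th/0701153.
\end{thebibliography}

\end{document}
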